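# Subsonic flow in pipes with large variation of the section: global BV well-posedness and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the p-system in a pipe whose section $a$ has bounded variation, near an arbitrary subsonic steady flow. We prove global existence, uniqueness, and time-independent BV and $L^1$ estimates for small BV perturbations. No restriction is placed on the oscillation of $a$ or on the absolutely continuous part of $Da$. The only condition is that the total reflectivity of the singular part of $Da$ be less than $\pi/2$. This constant is optimal.

## 1. Introduction

We consider
$$
(a\rho)_t+(a\rho v)_x=0,\qquad (a\rho v)_t+\big(a(\rho v^2+p(\rho))\big)_x=p(\rho)\,\partial_xa .\tag{1}
$$

### Known results

Colombo and Marcellini [CM] proved that (1) generates an $L^1$-Lipschitz semigroup near a subsonic state. Their section is piecewise constant or $W^{1,1}$, varies only on a compact set, has small oscillation, and has total variation below an explicit bound.

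The general BV theory, due to Liu [Li], Amadori–Gosse–Guerra [AGG] and Guerra–Marcellini–Schleper [GMS], also requires a source that is small in $L^1$. The most general result I know is that of Colombo–Guerra–Holle [CGH]. It covers general systems and BV coefficients, again of sufficiently small total variation, and characterizes solutions by integral conditions.

For large variations of the section, compensated compactness gives existence [CS, CHY], but not BV bounds or continuous dependence. Asymptotic stability of steady flows in a finite nozzle is studied in [OS]. For the linear equation $u_{tt}=(\alpha u_x)_x$, Beli, Ignat and Zuazua [BIZ] proved an $L^\infty_xL^1_t$ estimate when $\mathrm{TV}(\log\alpha)<2\pi$, and showed that no estimate uniform over step coefficients holds beyond that value.

### Setting

Let $p$ be smooth on $(0,\infty)$, with $c^2=p'>0$ and $(\rho c)'>0$. Put
$$
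w=(m,B),\qquad m=a\rho v,\qquad B=\tfrac12v^2+\int^\rho \frac{p'(r)}{r}\,dr .
$$
Let $a\in BV(\mathbb R)$ take values in a compact interval $K\subset(0,\infty)$. Its jump points are called *junctions*.

Fix a constant $\hat w$ that, for every value of the section in $K$, is attained by a subsonic state $(\hat\rho,\hat v)$. This is the steady flow. For a small ball $\mathfrak B$ around $\hat w$, the subsonic state $(\rho,v)$ is a smooth function of $(a,w)\in K\times\mathfrak B$. So are
$$U=(a\rho,a\rho v),\qquad G=\big(a\rho v,\,a(\rho v^2+p)\big).$$
We write $\|f\|_{BV}=\|f\|_\infty+\mathrm{TV}(f)$. The BV norms of $w-\hat w$ and $(\rho-\hat\rho,\rho v-\hat\rho\hat v)$ are comparable, and so are $L^1$ distances in the two sets of variables.

An *entropy solution* on $[0,T]$ is a $\mathfrak B$-valued function $w$, with $\sup_t\mathrm{TV}(w(t))<\infty$ and Lipschitz in $t$ for the $L^1$ distance, such that
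$$
U_t+G_x=(0,\Pi)\,Da,\qquad (a\rho B-ap)_t+(mB)_x\le0 .\tag{2}
$$
Here $\Pi(t,x)$ is the mean of $p(\rho(\alpha,w(t,x-)))$ over $\alpha$ between $a(x-)$ and $a(x+)$. For $a'\in L^1$, (2) is the entropy formulation of [CM]. At a junction it is the coupling that [CM] derives from smooth sections.

Define the acoustic admittance $Y=a\hat\rho/\hat c$, and put $\gamma=\frac12\log Y$. Write $D\gamma=\gamma'dx+D^s\gamma$, and let $D^c\gamma$ be the Cantor part. With brackets denoting jumps, set
$$
\nu=|D^c\gamma|+\sum_y\tanh\big|[\gamma](y)\big|\,\delta_y,\qquad 
\Theta=\nu(\mathbb R)=\tfrac12|D^c\log Y|(\mathbb R)+\sum_y\frac{|Y(y+)-Y(y-)|}{Y(y+)+Y(y-)} .\tag{3}
$$

### New results

**Theorem 1.** Assume $\Theta<\pi/2$. There are $\delta,L>0$ with the following properties.

1. Each $w_0$ with $\|w_0-\hat w\|_{BV}\le\delta$ has a global entropy solution $S_tw_0$, and $\mathrm{TV}(S_tw_0)\le L\,\mathrm{TV}(w_0)$ for all $t\ge0$.
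2. For two such data and all $t,t'\ge0$,
$$\|S_tw_0-S_{t'}w_0'\|_{L^1}\le L\big(\|w_0-w_0'\|_{L^1}+|t-t'|\,\mathrm{TV}(w_0)\big).$$
3. Every entropy solution with $\sup_t\|w(t)-\hat w\|_{BV}\le\delta$ equals $S_tw(0)$.

If moreover $\Theta_{\rm tot}:=\Theta+\|\gamma'\|_{L^1}<\pi/2$, then $\delta$ and $L$ depend only on $p,\hat w,K$, an upper bound for $\mathrm{TV}(a)$, and a lower bound for $\pi/2-\Theta_{\rm tot}$.

Thus $S$ is a Lipschitz semigroup on the union of the orbits starting in the ball of radius $\delta/(2L+1)$.

**Theorem 2.** Let $\hat m=0$ and $\Theta_0\ge\pi/2$. There is a continuous nondecreasing section, constant on each side of $[0,1]$, with $\Theta=\Theta_0$ and the following property. For every $L$ there are $T>0$ and $\zeta_0\in C_c^\infty$ such that:

- for small $\varepsilon$ there are entropy solutions $w^\varepsilon$ on $[0,T]$ with data $\hat w+\varepsilon\zeta_0$ and $\sup_t\|w^\varepsilon(t)-\hat w\|_{BV}=O(\varepsilon)$;
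- every such family satisfies $\mathrm{TV}(w^\varepsilon(T))>L\,\mathrm{TV}(w^\varepsilon(0))$ for small $\varepsilon$.

The same holds with $\mathrm{TV}(\cdot)$ replaced by $\|\cdot-\hat w\|_{L^1}$.

If $a'\in L^1$, then $\Theta=0$. So for the $W^{1,1}$ sections of [CM], **the bound on the total variation, the small oscillation and the compact support of $a'$ can all be dropped**. The example offered in [CM] for the necessity of a bound uses sections with more and more jumps, so it bears only on uniformity of the constants.

The uniform bound improves as well. For an isothermal gas at Mach number $\mathfrak m$, one has $d\log Y=d\log a/(1-\mathfrak m^2)$. To leading order in the oscillation around $\bar a$, Theorem 1 therefore gives uniform constants for $\mathrm{TV}(a)<\pi\bar a(1-\mathfrak m^2)$. The bound in [CM] is $\frac{\bar a}{4e}\min\{1,(1-\mathfrak m^2)/\mathfrak m^2\}$, which is smaller by a factor of at least $2\pi e>17$. Other couplings and general systems are not treated here.

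**Method and credit.** We estimate the difference of two exact solutions, and obtain BV bounds by comparing a solution with its time translates. The averaged matrix is used as in Hu–LeFloch [HL], and the quadratic error terms are those of Bressan–Liu–Yang [BLY]. Wiener's lemma is used as in one-dimensional scattering theory, for example in [GS]. The constant $\pi/2$ and the role of rational independence come from the linear work [BIZ]. The uniqueness argument follows [BG, BDL].

**Conventions.** We write $j=3-i$ and $k'=3-k$. The total mass of a measure is $\|\cdot\|$, and $D^d$ is the diffuse part of a derivative. Measures in $x$ are identified with their products with $dt$. We use the chain rule, traces and slicing for BV functions [AFP, Ch. 3]. Constants never depend on $T$.

## 2. Characteristic components

For two states at the same section, the Roe matrix gives
$$
G-G'=\begin{pmatrix}0&1\\ \bar c^2-\bar v^2&2\bar v\end{pmatrix}(U-U'),\qquad 
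\bar v=\frac{\sqrt\rho\, v+\sqrt{\rho'}v'}{\sqrt\rho+\sqrt{\rho'}},\qquad \bar c^2=\frac{p(\rho)-p(\rho')}{\rho-\rho'} .
$$
Its eigenvalues $\lambda_i=\bar v+(-1)^i\bar c$ satisfy $\lambda_1<0<\lambda_2$. Fix $\lambda_*>\sup|\lambda_i|$. We use the left eigenvectors $\ell_i=(a\hat\rho\hat c)^{-1/2}(-\lambda_j,1)$ and put
$$\kappa_i=1/\lambda_i,\qquad z_i=\ell_i(G-G'),\qquad\text{so that}\quad \kappa_iz_i=\ell_i(U-U').$$
These are smooth functions of $(a,w,w')$. Under exchange of $w$ and $w'$, $\kappa_i$ is symmetric and $z_i$ is antisymmetric. From $dG_2=v\,dm+a\rho\,dB+p\,da$ we get
$$
z=\mathsf L(a,w,w')(w-w'),\qquad \mathsf L(a,\hat w,\hat w)=e^{\gamma J}\begin{pmatrix}-1&1\\1&1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{4}
$$
We take $\mathfrak B$ so small that $\mathsf L$, $U(a,\cdot)$ and $G(a,\cdot)$ are invertible.

Along a $k$-wave, $z_k$ has the sign of $\rho-\rho'$, and $d|\lambda_k|/d\rho=(\rho c)'/\rho>0$. For $\mathfrak B$ small, the mean value theorem therefore gives
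$$
|\kappa_k|(a,w_*,w')-|\kappa_k|(a,w_*,w)=\theta\, z_k(a,w,w')+O(|z_{k'}(a,w,w')|),\qquad C^{-1}\le\theta\le C.\tag{5}
$$

Let $w$ be an entropy solution. Since $\partial_aG=(0,p)$, the diffuse part of (2) reads
$$
U_wD^d_tw+G_wD^d_xw=0.\tag{6}
$$
On a vertical jump, including one at a junction, (2) gives $G(a^+,w^+)=G(a^+,w^-)$. Hence $w$ has no vertical jumps.

On any other jump, let $s=dt/dx$ and let $w^+$ be the later state. Then $[U]=s[G]$. So for exactly one $k$ we have $z_{k'}(a,w^+,w^-)=0$ and $s=\kappa_k(a,w^+,w^-)$. We call this a *$k$-front of strength* $\sigma=z_k(a,w^+,w^-)$, and write $w^+=H_k(a,w^-,\sigma)$. The entropy inequality says that density increases across it, that is, $\sigma>0$.

We also use *front solutions*. These have a piecewise constant section and are constant on finitely many polygons. Each jump is either a front, with $\sigma$ of either sign, or a vertical jump $d=[w]$, called a *defect*. The *residual* $\mathbf r$ is the measure $|d|\,dt$ on defects plus $\sigma^2dx$ on negative fronts. For entropy solutions, $\mathbf r=0$.

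For both kinds of solution define, on the open strip $(0,T)\times\mathbb R$,
$$
\mu_k=|v_k|+|\sigma|\,dx\big|_{k\text{-fronts}},\qquad v_k=\mathsf L_k(a,w,w)D_t^dw,\qquad W_k=(s,1)\mu_k .
$$
On the diffuse part, $s=\kappa_k(a,w,w)$. All vector fields are written in coordinates $(t,x)$ and extended by zero outside the strip. Put
$$\mathcal V(w)=\|\operatorname{div}W_1\|+\|\operatorname{div}W_2\|\in[0,\infty].$$

Each component of $W_k$ has constant sign. The $t$-marginal of the first and the $x$-marginal of the second have densities at most $\|\operatorname{div}W_k\|$. Consequently, restriction to a substrip multiplies $\mathcal V$ by at most $3$. Also, $\mathcal V$ is subadditive over adjacent strips, and entropy solutions satisfy
$$
\sup_t\mathrm{TV}(w(t))+\mathrm{Lip}_t(w;L^1)+\operatorname*{ess\,sup}_x\mathrm{TV}(w(\cdot,x))\le C\,\mathcal V(w).\tag{7}
$$

## 3. The difference of two solutions

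Let $w,w'$ be two entropy solutions, or two front solutions, with the same section and $w(0)-w'(0)\in L^1$. Evaluate $z_i$ and $\kappa_i$ at $(a,w,w')$. Define
$$
X_i=z_i(\kappa_i,1),\qquad X_i^\sharp=|z_i|(\kappa_i,1),\qquad N(w,w')=\sum_i\big(\|\operatorname{div}X_i\|+\|\operatorname{div}X_i^\sharp\|\big),
$$
$$
I=\|z(0)\|_{L^1},\qquad M=\operatorname*{ess\,sup}_x\int_0^T|z|\,dt,\qquad 
\eta=\mathcal V(w)+\mathcal V(w')+\|w-\hat w\|_\infty+\|w'-\hat w\|_\infty .
$$
Since $z\in BV$, $N$ is finite. It is lower semicontinuous under $L^1_{\rm loc}$ convergence, and $M+\sup_t\|z(t)\|_{L^1}\le CN$. Note that $M$ bounds the $L^1$ norm of both traces of $z$ on every vertical line.

**Lemma 3.** An entropy solution satisfies $\mathcal V(w)\le\liminf_{h\downarrow0}h^{-1}N(w(\cdot+h),w)$, where the shift is in time and the pair is taken on $[0,T-h]$.

*Proof.* For a.e. $x$, the function $w(\cdot,x)$ has bounded variation. Isolate finitely many of its largest jumps, divide the rest of $(0,T)$ into intervals of small oscillation, and freeze $\mathsf L$ and $\kappa_k$ on each. For scalar $g\in BV$ one has $h^{-1}|g(\cdot+h)-g|\rightharpoonup|Dg|$. It follows that $h^{-1}X_k^\sharp(\cdot,x)$ converges weakly to the slice of $W_k$. The masses are at most $C\,\mathrm{TV}(w(\cdot,x))$, which is integrable in $x$. So $h^{-1}X_k^\sharp\rightharpoonup W_k$. ∎

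The next lemma is a div–curl form of Glimm's interaction estimate.

**Lemma 4.** Let $X\in BV\cap L^\infty(\mathbb R^2;\mathbb R^2)$ have precise representative $X^*$, which is the mean of the traces on jumps. For $W=W_k$,
$$
\Big|\int X^{*t}dW^x-X^{*x}dW^t\Big|\le\|\operatorname{div}W\|\Big(\|\operatorname{div}X\|+\operatorname*{ess\,sup}_x\int|X^x|\,dt\Big).
$$

*Proof.* First replace $W$ by a radial mollification. Put $\phi=\int_{-\infty}^tW^x$ and $g=\int_{-\infty}^t\operatorname{div}W$. Then $\nabla\phi=(W^x,g-W^t)$. Both $\|\phi\|_\infty$ and $\int\sup_t|g|\,dx$ are at most $\|\operatorname{div}W\|$. The integral equals $-\int\phi\operatorname{div}X-\int X^xg$, which gives the bound. Now move the mollifier onto $X$. The mollified $X$ converges boundedly to $X^*$ outside an $\mathcal H^1$-null set, hence $|W|$-a.e. ∎

Call a pair *generic* if the sets of fronts of $w$ and $w'$ meet in an $\mathcal H^1$-null set. Almost every vertical slice of these sets is countable. By Fubini's theorem, $(w(\cdot+h),w')$ is therefore generic for a.e. $h$.

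For a generic pair define
$$
q_k=|z_{k'}^+|+|z_{k'}^-|+|z_k^+z_k^-|,\qquad \mathbf q=\sum_kq_k(\mu_k+\mu_k'),
$$
where $z^+=z^-$ off the jump set. Let $\mathbf r$ now denote the sum of the two residuals.

**Lemma 5.** For a generic pair, the following hold in the open strip, the first one away from junctions and defects:
$$
\operatorname{div}X_i=z_jD^d\gamma+O\big(\mathbf q+\eta|z||D^da|\big),\tag{8}
$$
$$
(-1)^i\operatorname{div}X_i^\sharp\le C\big(\mathbf q+|z||Da|+\mathbf r\big).\tag{9}
$$
At junctions, $|z|$ denotes the left trace. If $\eta$ is small, then
$$
\|\mathbf q\|\le C\eta N,\qquad N\le C\big(I+\mathrm{TV}(a)M+\|\mathbf r\|\big).\tag{10}
$$

*Proof.* By symmetry it suffices to treat the $k$-waves of $w$. At $\mu_k$-a.e. point, $a$ and $w'$ are approximately continuous. Put $\beta_i^\pm=(-1)^i(\kappa_i^\pm-s)$. By (5),
$$
\beta_k^\mp=\theta^\mp z_k^\pm+O(|z_{k'}^\pm|),\qquad \beta_{k'}^\pm\ge C^{-1}.\tag{11}
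$$

*Proof of (8).* The vector $F=(U-U')-s(G-G')$ does not jump across a front, and $\ell_i^\pm F=(\kappa_i^\pm-s)z_i^\pm$. So (11) gives $|F|\le Cq_k$, both on fronts and at diffuse points. On a front, $\operatorname{div}X_i=[\ell_i]F\,dx=O(\mathbf q)$.

For the diffuse part, let $r_k$ be the columns of $\mathsf L(a,w,w)^{-1}$. By (6), the $k$-waves contribute $r_kv_k$ to $D^d_tw$ and $-s\,r_kv_k$ to $D^d_xw$. Apply the chain rule to $X_i=(\ell_i(U-U'),\ell_i(G-G'))$. The $w$-derivatives of $U$ and $G$ cancel by (6). Those of $\ell_i$ give $(\partial_w\ell_i\,r_k)F\,v_k=O(\mathbf q)$. By (4), the $a$-derivative gives
$$(\partial_a\mathsf L)\mathsf L^{-1}z\,D^da=Jz\,D^d\gamma+O(\eta|z||D^da|).$$

*Proof of (9).* The diffuse part of $\operatorname{div}X_i^\sharp$ is $\operatorname{sgn}z_i$ times that of $\operatorname{div}X_i$. On vertical lines, both divergences are $O(|z||Da|+\mathbf r)$.

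On a front, $(-1)^i\operatorname{div}X_i^\sharp=[\beta_i|z_i|]\,dx$. If $i=k'$, or if $z_i^+z_i^-\ge0$, this is at most $|[\beta_iz_i]|\,dx=O(\mathbf q)$.

There remains the case $i=k$ with $z_k^+z_k^-<0$. As $\mathfrak B$ is small, $[z_k]/\sigma\in[\frac12,2]$. So $|z_k^\pm|\le2|\sigma|$, and $z_k^+$ has the sign of $\sigma$. By (11),
$$
[\beta_k|z_k|]=-\operatorname{sgn}(\sigma)(\theta^++\theta^-)|z_k^+z_k^-|+O\big(|\sigma|(|z_{k'}^+|+|z_{k'}^-|)\big).\tag{12}
$$
The first term is negative if $\sigma>0$, and is $O(\sigma^2)$ otherwise. This proves (9).

*Proof of (10).* The measure $(-1)^i\operatorname{div}X_i^\sharp$ has integral zero on $\mathbb R^2$. It has mass $O(I)$ on $t=0$ and is nonpositive on $t=T$. So (9) bounds its total mass, and hence also $\|z(T)\|_{L^1}$. Together with (8) and the bound on vertical lines, this gives
$$N\le C\big(I+\|\mathbf q\|+\mathrm{TV}(a)M+\|\mathbf r\|\big).$$

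Apply Lemma 4 first to $X_{k'}^\sharp$ and then to $X_k$. By (11),
$$
\int(|z_{k'}^+|+|z_{k'}^-|)\,d\mu_k\le C\eta N,\qquad 
\Big|\int(\theta^++\theta^-)z_k^+z_k^-\,d\mu_k\Big|\le C\eta N .
$$
The second integrand is negative only on fronts with $z_k^+z_k^-<0$. On that set, (12) and the first bound give $\int|z_k^+z_k^-|\,dx\le CN$. Since $|\sigma|\le C\eta$, the negative part contributes at most $C\eta N$. Thus $\|\mathbf q\|\le C\eta N$, and this term can be absorbed. ∎

## 4. Local existence

For an open interval $\Omega$, let $\Omega_t$ be obtained by moving each finite endpoint inward by $\lambda_*t$.

**Proposition 6.** With no condition on $\Theta$, there are $\delta_0,C_0,\tau>0$ such that each $w_0$ with $\|w_0-\hat w\|_{BV}\le\delta_0$ has an entropy solution on $[0,\tau]$ satisfying
$$
N(w(\cdot+h),w)\le C_0h\,\mathrm{TV}(w_0),\qquad \mathcal V(w)\le C_0\mathrm{TV}(w_0),\qquad \mathrm{TV}(w(t);\Omega_t)\le C_0\mathrm{TV}(w_0;\Omega).\tag{13}
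$$
The constants $\delta_0,C_0$ depend on $a$ only through $K$ and a bound for $\mathrm{TV}(a)$.

*Proof.* We use front tracking [Br], with defects in place of non-physical fronts.

**The scheme.** Take $a$ and $w_0$ right-continuous. Sample them at the left endpoints of a finite grid of mesh at most $1/n$ that covers $[-n,n]$ and contains the $n$ largest jumps of $a$. Extend by constants. Then $a_n\to a$ uniformly. Regard the initial jumps of $w_n$ as defects. There are two operations.

*Release.* At $t=0$, and then at intervals of length between $1/(2n)$ and $1/n$ chosen to avoid interaction times, write each defect as
$$d=\sigma_1\hat r_1(a^-)-\sigma_2\hat r_2(a^+),\qquad \hat r_k=\tfrac12\big((-1)^kY^{1/2},Y^{-1/2}\big).$$
These two vectors are uniformly independent for $a^\pm\in K$. Emit a 1-front of strength $\sigma_1$ to the left and a 2-front of strength $\sigma_2$ to the right. Split negative fronts into successive fronts of size at most $1/n$. Since $\partial_\sigma H_k(a,\hat w,0)=\hat r_k(a)$, the remaining defect is at most $|d|/2$ while the states stay close to $\hat w$.

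*Interaction.* Suppose fronts of strengths $\sigma_l$ meet, or reach a defect or a junction. Continue with one front of each incoming family, whose strength is the sum of the incoming strengths of that family. Leave the mismatch as a defect at that point. Smoothness of $H_k$ gives
$$
|d^{\rm new}-d^{\rm old}|\le C\Big(\sum_{l\ne l'}|\sigma_l\sigma_{l'}|+\big(|d^{\rm old}|+|[a_n]|\big)\sum_l|\sigma_l|\Big).\tag{14}
$$

Between releases no fronts are created, two fronts meet at most once, and a front crosses a vertical line at most once. So there are finitely many interactions.

Consider adjacent $k$-fronts with middle state $w$, the earlier of strength $\sigma'$ and the later of strength $\sigma''$. Their values of $|s|$ are $f(-\sigma')$ and $f(\sigma'')$, where $f(\sigma)=|\kappa_k|(a,w,H_k(a,w,\sigma))$ is strictly decreasing. So they converge exactly when $\sigma'+\sigma''>0$. Hence split fronts fan out. Pairing adjacent incoming fronts at each interaction shows that all strengths remain at least $-1/n$.

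**Bounds.** Let $P_y$ be the size of the initial defect at $y$ plus the sum of the increments (14) on the line $x=y$. Put $P=\sum_yP_y$. The defect at $y$ never exceeds $P_y$, and its sizes just before releases add up to at most $2P_y$. So the total strength emitted from $y$ is at most $CP_y$.

Follow each emitted front through all mergers. Each pair meets at most once. A front crossing $y$ before time $\tau$ was emitted at some $y'\sim y$, meaning $0<|y-y'|\le\lambda_*\tau$. With $\alpha_y=|[a_n](y)|$, (14) gives
$$
P_y\le b_y+C\alpha_y\sum_{y'\sim y}P_{y'},\qquad\text{where}\quad\sum_yb_y\le\mathrm{TV}(w_0)+CP^2 .
$$
Substituting $P_{y'}\le b_{y'}+C\alpha_{y'}P$, we obtain
$$
P\le(1+C\,\mathrm{TV}(a))\sum_y b_y+C^2P\sum_{y\sim y'}\alpha_y\alpha_{y'} .
$$
The last sum is at most $(|Da|\otimes|Da|)\{0<|y-y'|\le\lambda_*\tau+2/n\}$. This is arbitrarily small for $\tau$ small and $n$ large. Therefore $P\le C(\mathrm{TV}(w_0)+P^2)$.

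This inequality holds after each operation, and one operation increases $P$ by at most $CP$. For $\delta_0$ small, induction gives $P\le C\,\mathrm{TV}(w_0)$ and keeps the states within $C\delta_0$ of $\hat w$.

The measure $\operatorname{div}W_k$ has integral zero and is supported at emissions, cancellations and the final time, with only emissions contributing with sign $(-1)^k$. So its mass is twice the emitted strength of family $k$. We conclude that
$$
\mathcal V(w_n)+\sup_t\mathrm{TV}(w_n(t))+\mathrm{Lip}_t(w_n;L^1)+\operatorname*{ess\,sup}_x\mathrm{TV}(w_n(\cdot,x))\le C\,\mathrm{TV}(w_0),\qquad \|\mathbf r_n\|\le C/n.
$$
No front enters the trapezoid $\{x\in\Omega_t\}$, so the same count applies within it.

**The limit.** A subsequence converges in $C([0,\tau];L^1_{\rm loc})$ to some $w$. Each $w_n$ satisfies (2), with section $a_n$, up to measures of mass $O(1/n)$.

Tested against $\varphi$, the source term is the line integral of $\psi_n(x,\alpha)\,d\alpha$ along the completed graph of $a_n$, where
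$$\psi_n(x,\alpha)=\int\varphi\,p(\rho(\alpha,w_n(t,x-)))\,dt.$$
We have $\|w_n(\cdot,x)-w_n(\cdot,x')\|_{L^1}\le C|x-x'|+C/n$. So $\psi_n$ converges uniformly to the corresponding Lipschitz function for $w$. The completed graphs converge uniformly with locally bounded length, so the line integrals converge. Hence $w$ is an entropy solution.

For a.e. $h$, all the pairs $(w_n(\cdot+h),w_n)$ are generic. They satisfy $I+M\le Ch\,\mathrm{TV}(w_0)$. Now (10) and lower semicontinuity give the first bound in (13), for these $h$ and then for all $h$. Lemma 3 gives the second bound, and the localized count gives the third. ∎

## 5. Two linear estimates

The relation $z^+=e^{[\gamma]J}z^-$ between the traces at a junction is equivalent to
$$
z_2^+=\operatorname{sech}[\gamma]\,z_2^-+\tanh[\gamma]\,z_1^+,\qquad z_1^-=\operatorname{sech}[\gamma]\,z_1^+-\tanh[\gamma]\,z_2^- .\tag{15}
$$

**Lemma 7.** Let $\nu,f$ be finite positive measures on $\mathbb R$ with $\|\nu\|<\pi/2$. Suppose that $0\le F_1,F_2\in BV\cap L^1$ satisfy
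$$
DF_2\le F_1(x+)\,\nu+f,\qquad -DF_1\le F_2(x-)\,\nu+f.\tag{16}
$$
Then $\|F_1+F_2\|_\infty\le C_\nu\|f\|$, where $C_\nu$ depends only on a lower bound for $\pi/2-\|\nu\|$.

*Proof.* Choose $\epsilon>0$ so that $\phi(x)=\epsilon+(1+\epsilon)\nu((-\infty,x])$ stays below $\pi/2-\epsilon$. By monotonicity of sine and cosine, including at atoms,
$$D\cos\phi\le-(1+\epsilon)\sin\phi^-\,\nu,\qquad D\sin\phi\ge(1+\epsilon)\cos\phi^+\,\nu.$$
Hence
$$
\begin{aligned}
D(F_2\cos\phi-F_1\sin\phi)&=\cos\phi^+DF_2+F_2^-D\cos\phi-\sin\phi^-DF_1-F_1^+D\sin\phi\\
&\le2f-\epsilon\sin\epsilon\,(F_1^++F_2^-)\,\nu .
\end{aligned}
$$
Integrating over $\mathbb R$ bounds $\int(F_1^++F_2^-)\,d\nu$ by $2\|f\|/(\epsilon\sin\epsilon)$. Now integrate (16) over half-lines. ∎

Let $\hat\kappa(x)=\operatorname{diag}(\kappa_1,\kappa_2)(a(x),\hat w,\hat w)$, and define
$$\mathcal Dz=e^{\gamma(x+)J}\partial_x(e^{-\gamma J}z).$$
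Away from junctions, $\mathcal Dz=\partial_xz-Jz\,D^d\gamma$. At a junction it has the atom $z^+-e^{[\gamma]J}z^-$.

**Lemma 8.** Assume $\Theta<\pi/2$. There is $C_*$ such that the following holds for all large $b$ with $\pm b$ not junctions. If $z\in BV\cap L^1(\mathbb R\times(-b,b))$ solves
$$\hat\kappa z_t+\mathcal Dz=f,\tag{17}$$
then for every $T$
$$
\operatorname*{ess\,sup}_{|x|<b}\int_{-\infty}^T|z|\,dt\le C_*\Big(|f|(\{t<T\})+\int_{-\infty}^T\big(|z_2(t,-b)|+|z_1(t,b)|\big)\,dt\Big).
$$

*Proof.* Let $\mathcal M_+$ be the convolution algebra of finite measures on $[0,\infty)$. We identify measures in $t$ with their Laplace transforms in a variable $\zeta$.

*Step 1: the transfer matrix.* Put $t_i(x)=\int_0^x\hat\kappa_i$ and $\Delta(x,y)=\operatorname{diag}(e^{-\zeta(t_i(x)-t_i(y))})$. For $y<x$, the transfer matrix of $\mathcal Dz=-\zeta\hat\kappa z$ is
$$
\Phi(x,y)=\sum_{n\ge0}\frac1{n!}\int_{(y,x]^n}\Delta(x,\xi_n)J\Delta(\xi_n,\xi_{n-1})\cdots J\Delta(\xi_1,y)\,d(D\gamma)^{\otimes n},
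$$
where the integration variables are rearranged so that $\xi_1\le\dots\le\xi_n$. To see this, insert at each junction an interval on which $\hat\kappa=0$ and $\gamma$ is affine, and iterate Duhamel's formula.

Each entry is a measure of mass at most $e^{\mathrm{TV}(\gamma)}$, supported in $[t_1(x)-t_1(y),\,t_2(x)-t_2(y)]$. Since $\det\Phi=\det\Delta$, the entries of $\Phi(y,x):=\Phi(x,y)^{-1}$ obey the same bound and are supported in the reflected interval.

For a finite measure $\beta$ on $\mathbb R$ define
$$
\mathcal A[\beta]=\sum_{n\ge0}\frac{(d_n)_\#\beta^{\otimes2n}}{(2n)!},\qquad d_n(\xi)=\sum_{l=1}^n\int_{\xi_{2l-1}}^{\xi_{2l}}(\hat\kappa_2-\hat\kappa_1)\,dx,\tag{18}
$$
again with ordered variables. The map $\beta\mapsto\mathcal A[\beta]\in\mathcal M_+$ is norm continuous. With $\mathcal A_b=\mathcal A[D\gamma|_{(-b,b)}]$, we have
$$
\Phi_{11}(b,-b)=\Delta_{11}(b,-b)\,\mathcal A_b,\qquad \Phi_{22}(-b,b)=\Delta_{22}(-b,b)\,\mathcal A_b .
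$$

*Step 2: $\mathcal A[D^s\gamma]$ is invertible in $\mathcal M_+$.* Keep $\hat\kappa$, and replace $D\gamma$ by $\vartheta D^s\gamma$ with $0\le\vartheta\le1$. For $g\in C_c^\infty$, let $z(\cdot,x)=\Phi(x,-b)*(g,0)$. Put $F_i(x)=\|z_i(\cdot,x)\|_{L^1}$ on $(-b,b)$, extended by zero. By the equation and (15), these functions satisfy (16) with $\nu$ from (3) and $f=\|\mathcal A_b*g\|_{L^1}\delta_b$.

Apply Lemma 7 and let $b\to\infty$. This gives
$$\|g\|\le C_\nu\|\mathcal A[\vartheta D^s\gamma]*g\|.$$
By mollification, the inequality holds for all finite measures $g$. So whenever $\mathcal A[\vartheta D^s\gamma]$ is invertible in $\mathcal M_+$, its inverse has norm at most $C_\nu$. Starting from $\mathcal A[0]=\delta_0$, finitely many Neumann series steps reach $\vartheta=1$.

*Step 3: $\mathcal A[D\gamma]$ is invertible in $\mathcal M_+$.* Return to the full $D\gamma$. For $\operatorname{Re}\zeta\ge0$, let $z=\Phi(x,-b)(1,0)^T$ and $\mathcal E=|z_1|^2-|z_2|^2$. Since $e^{\gamma J}$ preserves this form,
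$$\mathcal E'=2\operatorname{Re}\zeta\,\big(|\hat\kappa_1||z_1|^2+\hat\kappa_2|z_2|^2\big)\ge2\operatorname{Re}\zeta\,|\hat\kappa_1|\,\mathcal E.$$
Hence $|\mathcal A_b(\zeta)|\ge1$, and in the limit $|\mathcal A[D\gamma](\zeta)|\ge1$.

Every term of $\mathcal A[D\gamma]-\mathcal A[D^s\gamma]$ contains a factor $\gamma'dx$, and $d_n$ is piecewise bi-Lipschitz in each variable separately. So this difference is absolutely continuous. By Step 2,
$$\mathcal A[D\gamma]=\mathcal A[D^s\gamma]*(\delta_0+g),\qquad g\in L^1(0,\infty).$$
The Paley–Wiener theorem [GLS, Ch. 2] states that such a measure $\delta_0+g$ is invertible in $\mathcal M_+$ if its Laplace transform has no zero in $\operatorname{Re}\zeta\ge0$. Thus $\mathcal A[D\gamma]$ is invertible. By continuity of inversion, $\mathcal A_b^{-1}$ is bounded in $\mathcal M_+$ for large $b$.

*Step 4: Green's function.* Take the Fourier transform of (17) in $t$, and treat the incoming traces as sources at $\pm b$. With $E_1=\operatorname{diag}(1,0)$ and $E_2=\operatorname{diag}(0,1)$, the Green's function is
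$$
-\frac{\Phi(x,-b)E_1\Phi(b,y)}{\Phi_{11}(b,-b)}\quad(x<y),\qquad\quad \frac{\Phi(x,b)E_2\Phi(-b,y)}{\Phi_{22}(-b,b)}\quad(x>y).
$$
By Steps 1 and 3, these are measures of uniformly bounded mass. They are supported in $t\ge t_1(x)-t_1(y)\ge0$ and $t\ge t_2(x)-t_2(y)\ge0$, respectively. So sources in $\{t\ge T\}$ do not affect $\{t<T\}$, and the estimate follows. ∎

## 6. The global estimate

**Proposition 9.** Assume $\Theta<\pi/2$. There are $\eta_0,C>0$, independent of $T$, such that every pair of entropy solutions with $\eta\le\eta_0$ satisfies $N\le CI$. In particular,
$$\sup_t\|w(t)-w'(t)\|_{L^1}\le C\|w(0)-w'(0)\|_{L^1}.$$

*Proof.* By a small time shift and lower semicontinuity, we may assume the pair is generic. By (10), we have $\|\mathbf q\|\le C\eta(I+M)$, and it suffices to prove $M\le CI$.

At a junction, $w$ and $w'$ do not jump, so (4) gives $z^+=e^{[\gamma]J}z^-+O(\eta|[a]||z^-|)$. Extend $z$ by zero and write $\kappa=\operatorname{diag}(\kappa_1,\kappa_2)$. With (8) we obtain
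$$
(\kappa z)_t+\mathcal Dz=e,\qquad |e|(\{t<T\})\le C(I+\eta M).\tag{19}
$$
For $\omega\ge1$, let $g_\omega(t)=e^{-\omega t}\mathbf 1_{t>0}$ and $Z=g_\omega*z$, with convolution in $t$. Then $Z$ is BV and continuous off the junction lines, with $|Z|\le M$ and $\int|Z|\,dt\le M/\omega$. Moreover,
$$
Z_t=z-\omega Z,\qquad \mathcal DZ=g_\omega*e-\kappa z+\omega g_\omega*(\kappa z).
$$

*Step 1: high frequencies.* We remove the absolutely continuous coupling by the classical device of high-frequency diagonalization. Given $\epsilon>0$, choose $\chi\in C_c^1$ with $\|\gamma'-\chi(\hat\kappa_2-\hat\kappa_1)\|_{L^1}\le\epsilon$. Put
$$
u_i=z_i-(-1)^i\chi Z_j,\qquad M_\flat=\operatorname*{ess\,sup}_{x\in\operatorname{supp}\chi}\int_0^T|\omega Z|\,dt,\qquad \mathcal R=I+\eta M+M/\omega+M_\flat .
$$
Constants $C_\chi$ may depend on $\chi$, but not on $\omega$. Off the junction lines,
$$
\begin{aligned}
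\operatorname{div}\big(\chi Z_j(\kappa_i,1)\big)={}&\chi(\kappa_i-\kappa_j)z_j+\chi Z_j\,\partial_t\kappa_i+\chi'Z_j+\chi Z_iD^d\gamma\\
&+\chi\, g_\omega*e_j+\chi\big(\omega g_\omega*(\kappa_jz_j)-\kappa_i\,\omega Z_j\big).
\end{aligned}
$$
Every term after the first has mass at most $C_\chi\mathcal R$ in the strip. For the second, use $|Z|\le M$ and (7). For the last, use $\kappa=\hat\kappa+O(\eta)$. Combining with (8), we get
$$
\operatorname{div}\big(u_i(\kappa_i,1)\big)=u_jD^c\gamma+f_i,\qquad\|f_i\|\le\epsilon M+C_\chi\mathcal R ,
$$
off the junction lines.

We now pass to $|u_i|$. On the diffuse part, the equation is multiplied by $\operatorname{sgn}u_i$. On a front,
$$
[\beta_i|u_i|]\le|[\beta_iu_i]|+\big([\beta_i|z_i|]\big)_++|[\kappa_i]|\,|\chi Z_j| .
$$
Indeed, if $\beta_i^+\beta_i^-\ge0$, the first term on the right suffices. If $\beta_i^+<0<\beta_i^-$, the left side is nonpositive. If $\beta_i^-<0<\beta_i^+$, the last two terms suffice by the triangle inequality. By (9) and (7), those two terms have total integral at most $C_\chi\mathcal R$.

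At a junction,
$$u^+=e^{[\gamma]J}u^-+O\big(|[a]|(\eta|z^-|+|\chi|\,g_\omega*|z^-|)\big).$$
These errors also have total mass at most $C_\chi\mathcal R$.

Integrate in time and use (15). The boundary term at $t=T$ has a favourable sign, and $u(0)=z(0)$. So $F_i=\int_0^T|u_i|\,dt$ satisfy (16) with $\|f\|\le C\epsilon M+C_\chi\mathcal R$. Lemma 7 gives
$$M\le CC_\nu\epsilon M+C_\chi\mathcal R.$$
Fix $\epsilon$ small, then $\chi$, then $\omega$ large. Absorbing terms, we obtain
$$
M\le C_\chi(I+\eta M+M_\flat).\tag{20}
$$

*Step 2: low frequencies.* By (19), $\omega Z$ solves (17) with
$$f=\omega g_\omega*e+\omega(\delta_0-\omega g_\omega)*\big((\hat\kappa-\kappa)z\big).$$
On $\{t<T,\ |x|<b\}$, this measure has mass at most $C(I+(1+\omega b)\eta M)$.

Let $\epsilon_b=|Da|(\{|x|\ge b\})$. Integrating (9) over $x<-b$ for $i=2$, and over $x>b$ for $i=1$, gives
$$\int_0^T\big(|z_2(t,-b)|+|z_1(t,b)|\big)\,dt\le C(I+\eta M+\epsilon_bM).$$
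The same bound holds for $\omega Z$. For large $b$, Lemma 8 yields
$$M_\flat\le CC_*\big(I+(1+\omega b)\eta M+\epsilon_bM\big).$$
Insert this in (20). Since $C_*$ does not depend on $b$, we may choose $b$ large and then $\eta_0$ small to conclude that $M\le CI$. ∎

If $\Theta_{\rm tot}<\pi/2$, take $\chi=0$ and apply Lemma 7 with $\nu+|\gamma'|dx$. This gives $M\le C(I+\eta M)$ directly, and the constants depend only on the quantities listed at the end of Theorem 1.

**Proof of Theorem 1, parts 1 and 2.** Put $V_0=\mathrm{TV}(w_0)$, and start with the solution of Proposition 6. By (7), it satisfies $\|w(h)-w_0\|_{L^1}\le ChV_0$ for $h\le\tau$.

Apply Proposition 9 to $(w(\cdot+h),w)$ and use Lemma 3. This gives a constant $C_1\ge C_0$, independent of $T$, with the following property: any extension of this solution to $[0,T]$ for which $\mathcal V(w)+\|w-\hat w\|_\infty\le\eta_0/6$ satisfies
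$$\mathcal V(w)\le C_1V_0 .$$

Suppose the last bound holds on $[0,l\tau]$. The value $w(t,-\infty)$ is constant in time, so (7) gives $\|w(l\tau)-\hat w\|_{BV}\le\delta+CC_1V_0$. For $\delta$ small, Proposition 6 extends $w$ to $[0,(l+1)\tau]$. By subadditivity,
$$\mathcal V(w)\le C_1V_0+CC_0C_1V_0$$
on the longer interval. If $\delta$ is small, independently of $l$ and $\tau$, the property above applies and restores $\mathcal V(w)\le C_1V_0$.

Induction gives a global solution $S_tw_0$. Parts 1 and 2 follow from (7) and Proposition 9. Since $\tau$ enters neither $\delta$ nor $L$, the uniformity claim follows too. ∎

## 7. Uniqueness

We prove part 3. Let $w$ be as stated there, on $[0,T]$. No bound on $\mathcal V(w)$ is assumed. Proposition 9, applied to two of the solutions just constructed, gives
$$\|S_{T-t-h}w(t+h)-S_{T-t}w(t)\|_{L^1}\le C\|w(t+h)-S_hw(t)\|_{L^1}.$$
So the curve $t\mapsto S_{T-t}w(t)$ is Lipschitz. It suffices to show that the right side is $o(h)$ for a.e. $t$.

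By BV slicing and Lebesgue's theorem, a.e. time $t_0$ has two properties:

- At each jump $y$ of $w(t_0)$, the section is continuous, and the blow-up of $w$ at $(t_0,y)$ is an admissible front joining the states $w(t_0,y\pm)$.
- The time $t_0$ is a Lebesgue point of $t\mapsto\mathrm{TV}(w(t);\Omega)$ for every open interval $\Omega$ with rational or infinite endpoints.

Translate $t_0$ to $0$. Put $w^1=w$, $w^2(t)=S_tw(0)$ and $\varpi=|Dw(0)|$. By the second property and (13), for $i=1,2$,
$$
\mathrm{TV}(w^i(t);\Omega_t)\le C\varpi(\Omega)+o(1),\tag{21}
$$
where $o(1)$ is a bounded nonnegative function whose mean over $(0,h)$ tends to zero.

Fix $\epsilon>0$. Let $\mathcal Y$ be the finite set of atoms of $\varpi+|Da|$ of mass at least $\epsilon$. Cover $\mathbb R$ by finitely many such intervals $\Omega$, with multiplicity at most two, each of one of two types:

- (A) $(\varpi+|Da|)(\Omega)\le2\epsilon$;
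- (B) $\Omega$ contains a point $y\in\mathcal Y$ with $\varpi(\Omega\setminus\{y\})\le\epsilon/\#\mathcal Y$.

For small $h$, the intervals $\Omega_h$ still cover $\mathbb R$.

*Type (A).* Freeze $A=U_w^{-1}G_w$ at one value $(a_*,w_*)$ taken by $(a,w(0))$ in $\Omega$. By (6) and the jump relations,
$$|w^i_t+Aw^i_x|\le C\Big(\epsilon+\sup_{\Omega_t}|w^i(t)-w_*|\Big)|w_x^i|$$
on the trapezoid $\{x\in\Omega_t\}$. By (21) and $L^1$ continuity, the supremum is at most $C\epsilon+o(1)$. Duhamel's formula for the constant matrix $A$ gives
$$\|w^1(h)-w^2(h)\|_{L^1(\Omega_h)}\le C\epsilon\,\varpi(\Omega)h+o(h).$$

*Type (B).* We claim that
$$\|w^1(h)-w^2(h)\|_{L^1(\Omega_h)}\le C\varpi(\Omega\setminus\{y\})h+o(h).\tag{22}$$
If $\varpi(\{y\})=0$, this follows from (21) and $|w_t^i|\le C|w_x^i|$.

Otherwise, consider the cone $|x-y|\le\lambda_*t$. The part of the trapezoid outside the cone, up to time $h$, has $|w_x^i|$-measure at most $C\varpi(\Omega\setminus\{y\})h+o(h)$. For $w^2$, this follows from (13). For $w^1$, the whole trapezoid has measure at most $\varpi(\Omega)h+o(h)$, while lower semicontinuity under blow-up shows that the cone has measure at least $\varpi(\{y\})h-o(h)$. Integrating $w_t^i$ along vertical segments proves the required bound outside the cone.

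Inside the cone, it suffices to show that $w^2$ has the same blow-up as $w^1$. Every subsequential limit of $w^2(ht,y+hx)$ is an entropy solution with constant section and Riemann data $w(0,y\pm)$. The first bound in (13) is invariant under this scaling and passes to the limit. By Lemma 3, the limit has $\mathcal V\le C\delta$ on finite strips. So does the single admissible front with these data. Apply (10) with $\mathrm{TV}(a)=0$ to generic time shifts tending to zero. It shows that the two solutions coincide. The rescalings are uniformly Lipschitz in time, so they converge in $L^1_{\rm loc}$ at $t=1$. This proves (22).

Summing over the cover gives $\limsup_{h\downarrow0}h^{-1}\|w^1(h)-w^2(h)\|_{L^1}\le C\epsilon$. As $\epsilon$ is arbitrary, Theorem 1 is proved. ∎

## 8. Sharpness

We prove Theorem 2 by a form of the Wiener–Pitt phenomenon. Since $\hat m=0$, both $\hat\rho$ and $\hat c$ are constant. Choose units with $\hat c=1$.

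There is a Cantor set $E\subset(0,1)$ of Lebesgue measure zero that is linearly independent over $\mathbb Q$ [Ru, Ch. 5]. Let $\beta$ be a nonatomic positive measure on $E$ of mass $\Theta_0$, and set
$$a(x)=\exp\big(2\beta((-\infty,x])\big).$$
Then $D\gamma=\beta$ and $\Theta=\Theta_0$.

**The transmission kernel has infinite mass.** Write $\mathcal A[\beta]=\sum_n\mathcal A^{(n)}$ as in (18). The term $\mathcal A^{(n)}$ is positive, with mass $\Theta_0^{2n}/(2n)!$. Consider the $\sigma$-compact sets
$$
\Gamma_n=\{2(x_1+\dots+x_n-x_{n+1}-\dots-x_{2n}):\ x_l\in E\text{ distinct}\}.
$$
They are pairwise disjoint by independence. Since $\beta$ has no atoms, $\mathcal A^{(n_1)}*\dots*\mathcal A^{(n_k)}$ is concentrated on $\Gamma_{n_1+\dots+n_k}$.

The positive measure $\mathcal A[\beta]-\delta_0$ has no atom at $0$. So the series
$$\mathcal T=\sum_{k\ge0}(\delta_0-\mathcal A[\beta])^{*k}$$
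converges absolutely in the norm $\int e^{-\omega t}d|\cdot|$ for large $\omega$. It defines a locally finite inverse of $\mathcal A[\beta]$.

The restriction of $\mathcal T$ to $\Gamma_n$ consists of the terms of total degree $n$. Its signed mass is therefore the coefficient of $r^{2n}$ in $1/\cosh(\Theta_0r)$. Writing $\sec r=\sum_n c_nr^{2n}$, where $c_n>0$, we obtain
$$
\|\mathcal T\|\ge\sum_nc_n\Theta_0^{2n}=\infty,\tag{23}
$$
because $\Theta_0\ge\pi/2$.

**Linear solutions.** Let $g\in C_c^\infty(2,\infty)$ and $f=\mathcal T*g$. Set $z(\cdot,x)=\Phi(x,0)*(f,0)$ on $[0,1]$, and extend it by free transport. This solves (17) with zero source. Its initial value is $(g(x),0)$, and $z(T,x)=(f(T+x),0)$ for $x<0$.

Take $g$ to be an approximate identity at $3$. By (23), the ratio $\|z(T)\|_{L^1}/\|z(0)\|_{L^1}$ can be made arbitrarily large by choosing first $T$ and then $g$. Alternatively, take $g'$ to be such an approximate identity minus a translate supported beyond $T$. Then $\mathrm{TV}(z(0))=2$, while $\mathrm{TV}(z(T);(-\infty,0))$ is arbitrarily large.

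**Linearization.** The function $\zeta=\mathsf L(a,\hat w,\hat w)^{-1}z$ solves
$$Y\partial_t\zeta_B+\partial_x\zeta_m=0,\qquad Y^{-1}\partial_t\zeta_m+\partial_x\zeta_B=0,\tag{24}$$
with $\zeta_0=\zeta(0)\in C_c^\infty$. Solutions of (24) in $C([0,T];L^2)$ are unique, since mollification in time shows that $\int(Y\zeta_B^2+Y^{-1}\zeta_m^2)\,dx$ is conserved.

Finitely many applications of Proposition 6 give a family $w^\varepsilon$ as in Theorem 2. For any such family, $(w^\varepsilon-\hat w)/\varepsilon$ is bounded in BV and uniformly Lipschitz in time. By (6) and the jump relations, it solves (24) up to a measure of mass $O(\varepsilon)$. So it converges to $\zeta$ in $C([0,T];L^1_{\rm loc})$. Lower semicontinuity of the total variation and of the $L^1$ norm proves Theorem 2. ∎

**Remark.** The constant $\pi/2$ in the uniform part of Theorem 1 is also optimal, even among smooth sections or among step sections. Take $\Theta_0=\pi/2$ above, and approximate $a$ uniformly by monotone sections of either kind with the same end values. They have $\Theta_{\rm tot}\le\pi/2$. A common constant $L$ would pass to their linearizations, and then to (24) for the limit section. This contradicts the growth just proved.
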